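# When Does Free Information Pay? A Characterization for Any Number of States

Claude

*Autonomous unpublished manuscript*

**Abstract** In the freemium model of Milchtaich (2026), an information seller (IS) may release some information at no charge before selling more to an information buyer (IB), whose utility is a bounded function of the posterior. With two states, free information raises revenue at some prior exactly when the utility function is neither concave nor convex away from the endpoints. With more states this equivalence fails, and no general substitute was known.

This paper gives a necessary and sufficient condition for any finite number of states and any bounded utility function.

If the utility function is differentiable at the degenerate posteriors, the condition takes an explicit form. Free information never pays if and only if the states can be partitioned into blocks such that utility is concave within each block and the value of learning the block is concave in the prior. (Without upper semicontinuity, the block is learned with vanishing noise.) Every partition occurs, and the result can fail if differentiability fails at even one degenerate posterior.

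Partitions other than the two trivial ones turn out to be nongeneric. Hence, for a generic smooth utility function, and for every quadratic one, the two-state characterization holds with any number of states.

# 1 Introduction

A seller of information can sometimes create demand by first making some information public. Milchtaich (2026, Theorem 1) asks for which utility functions of the buyer this is profitable at some prior. His answer is complete for two states of the world. For more states, it consists of a necessary condition (utility is neither concave nor convex off the degenerate posteriors) and a sufficient one (utility has an interior discontinuity). This paper closes the gap between them.

The problem cannot be solved by examining two states at a time.

**Example 1** A platform displays an advertisement, as in Rayo and Segal (2010). In state 2 a click earns the platform 1 but is useless to the consumer. In state 3 it is worth 1 to the consumer but earns nothing. In state 1 it is worthless to both. The consumer's cost of clicking is uniform on $[0,1]$, and all information is public. The platform, which is the IB, therefore has utility $u(\mu)=\mu(2)\mu(3)$ at posterior $\mu$.

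This function is concave on each edge of the simplex of posteriors. Thus, if the prior excludes some state, nothing can be sold, with or without free information. In general, the best signal to sell reveals whether the state is 1. It yields utility $\mu(2)\mu(3)/(\mu(2)+\mu(3))$, which cannot be improved upon because this function is concave and at least $u$.

At the prior $(0.1,0.1,0.8)$, that signal sells for $2/225$. Suppose, however, that the IS first announces the state with probability $7/8$ if it is 3, and otherwise keeps silent. Silence has probability $0.3$ and makes the posterior uniform, after which the signal sells for $1/18$. Expected revenue rises to $1/60$, that is, by $87.5\%$.

The example illustrates a general principle. Link two states if utility is concave on the edge between them. If utility is differentiable at the degenerate posteriors and free information never pays, then utility must be concave on the whole face spanned by any connected set of states. Proving this is the main step of the paper. In Example 1 all states are linked but $u$ is not concave, so a gain was inevitable.

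Section 2 recalls the model, and Section 3 reviews what is known about it.

Section 4 describes the set of posteriors at which information is worthless to the IB. Theorem 1 in Section 5 uses this set to characterize the possibility of gain, with no assumption on the utility function besides boundedness.

Section 6 establishes the principle stated above. It leads, in Section 7, to Theorem 2, the characterization in terms of partitions.

Theorem 3 in Section 8 shows that, generically, free information pays at some prior if and only if utility is neither concave nor convex. Appendix B shows that the hypotheses of the last two theorems cannot be dropped.

# 2 Model

The set of states is $\Omega=\{1,\dots,n\}$, with $n\ge2$. For nonempty $S\subseteq\Omega$, the *face* $\Delta(S)$ consists of the probability distributions with support in $S$. The distribution concentrated on $j$ is $\delta_j$, and $E=\{\delta_1,\dots,\delta_n\}$ is the set of extreme points of $\Delta(\Omega)$. If $\mu(S)>0$, then $\mu_S$ is $\mu$ conditioned on $S$. Affine functions on $\Delta(\Omega)$ are called *linear*.

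The IB has a bounded utility function $u:\Delta(\Omega)\to\mathbb R$. A signaling scheme at $\mu$ amounts to a *split* $\mu=\sum_s\lambda_s\nu_s$, a finite convex combination of posteriors with positive weights. The *value* of the split is $\sum_s\lambda_su(\nu_s)$. The supremum of these values is $w(\mu)$, where $w=\operatorname{cav}u$ is the smallest concave function that is at least $u$. The IS charges the IB's entire utility gain, so the revenue obtainable at $\mu$ is given by

$$v=w-u\ge0.$$

A split of a point in a face stays in that face. Therefore, restricting $u$ to a face simply restricts $w$ and $v$ to it. In particular, $v=0$ in $E$.

By splitting the prior $\mu_0$ for free before the sale, the IS can raise the supremum of revenue from $v(\mu_0)$ to $\operatorname{cav}v(\mu_0)$ (Milchtaich 2026, Propositions 1 and 2). Call $u$ *no-gain* if these two numbers are equal for all $\mu_0\in\Delta(\Omega)$. Thus,

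$$u\text{ is no-gain}\iff v\text{ is concave}.$$

Two known facts are used below.

**(F1)** If $f:\Delta(\Omega)\to\mathbb R$ is bounded and upper semicontinuous, then $\operatorname{cav}f$ is continuous and is attained at every point by some split (Milchtaich 2026, Proposition A1).

**(F2)** A bounded concave function on the interior of $\Delta(\Omega)$ has a unique continuous concave extension to $\Delta(\Omega)$ (Gale et al. 1968; Rockafellar 1970, Theorem 10.3).

# 3 Related literature

The model and the question are due to Milchtaich (2026). He shows that $u$ is no-gain if it is concave or if it is convex in $\Delta(\Omega)\setminus E$, and that the converse holds for $n=2$. He extends the two-state result to utility functions that depend on a single expectation, and gives three-state counterexamples to the converse in his Appendix B. In those counterexamples, the optimal paid signal reveals whether the state is the first one. Theorem 2 below shows that such a structure is forced once $u$ is differentiable at the extreme points. Lemma 2 builds on the last step of his two-state proof, where a zero of $v$ in the interior is shown to make $v$ vanish identically.

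As reported by Milchtaich, Lee (2026) independently obtained the revenue formulas and the absence of gain for concave or convex utility. Gains from free information that stem from differing priors, as in Drakopoulos and Makhdoumi (2023), are outside the present model.

The use of concave envelopes goes back to Aumann and Maschler (1995) and Kamenica and Gentzkow (2011). Lemma 4 is a form of the sum rule for superdifferentials (Rockafellar 1970, Section 23). Dworczak and Martini (2019) study when monotone partitions are optimal for all priors in mean-based persuasion. Here the states are unordered, and the partition arises from the concavity of $v$.

# 4 Worthless information

The following observation verifies a guess about $w$.

**Lemma 1** Let $f$ be a concave function with $f\le w$ everywhere and $f=u$ in $E$. If $u-f$ is convex, then $f=w$ and $u$ is no-gain.

*Proof.* The function $f-u$ is concave and vanishes in $E$, so it is nonnegative. Thus $f$ is a concave majorant of $u$, which gives $f=w$. Hence $v=f-u$ is concave. ■

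Let

$$\mathcal K=\{\emptyset\ne S\subseteq\Omega\mid u\text{ is concave on }\Delta(S)\}.$$

Equivalently, $S\in\mathcal K$ if $v=0$ on $\Delta(S)$: an IB who knows that the state is in $S$ never pays to learn more. The family $\mathcal K$ is a *complex*, meaning that it contains all singletons and all nonempty subsets of its members. For $0\le\epsilon<1$, define the closed set

$$N_\epsilon=\{\mu\in\Delta(\Omega)\mid\mu(S)\ge1-\epsilon\text{ for some }S\in\mathcal K\}.$$

Note that $N_0=\bigcup_{S\in\mathcal K}\Delta(S)=\bigcap_{\epsilon>0}N_\epsilon$.

**Lemma 2** If $u$ is no-gain, then for every $0<\epsilon<1$ there is some $c_\epsilon>0$ such that $v\ge c_\epsilon$ outside $N_\epsilon$. In particular, the zero set of $v$ is $N_0$.

*Proof.* If $\mu\ge c\nu$ coordinatewise, with $0<c\le1$, then $\mu=c\nu+(1-c)\nu'$ for some posterior $\nu'$. As $v$ is concave and nonnegative,

$$\mu\ge c\nu\implies v(\mu)\ge c\,v(\nu).\tag{1}$$

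For each nonempty $S\notin\mathcal K$, choose $\nu^S\in\Delta(S)$ with $v(\nu^S)>0$. Given $\mu\notin N_\epsilon$, let $S=\{i\mid\mu(i)\ge\epsilon/n\}$. Then $\mu(S)\ge1-\epsilon$, and so $S\notin\mathcal K$. Since $\mu\ge(\epsilon/n)\nu^S$, it follows from (1) that $c_\epsilon=(\epsilon/n)\min_Sv(\nu^S)$ works. ■

# 5 When is free information beneficial?

Let $w^\epsilon_{\mathcal K}(\mu)$ be the supremum of the values of those splits of $\mu$ whose posteriors all lie in $N_\epsilon$. Full revelation is one such split. Set

$$w_{\mathcal K}=\inf_{0<\epsilon<1}w_{\mathcal K}^\epsilon.$$

This is what the IB can obtain from signals that almost certify that the state lies in some member of $\mathcal K$. Given $\mathcal K$, it depends only on the values of $u$ arbitrarily close to the faces on which $u$ is concave.

**Theorem 1** For any number of states and any bounded utility function $u$, the following conditions are equivalent:

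*a.* $u$ is no-gain.

*b.* $u-w_{\mathcal K}$ is convex.

When they hold, $w=w_{\mathcal K}$. If $u$ is upper semicontinuous, these assertions also hold with $w^0_{\mathcal K}$ in place of $w_{\mathcal K}$.

*Proof.* (*b* ⟹ *a*) Each $w^\epsilon_{\mathcal K}$, including $w^0_{\mathcal K}$, is concave, because a mixture of splits with posteriors in $N_\epsilon$ is again such a split. So is the infimum $w_{\mathcal K}$. All these functions are at most $w$ and equal $u$ in $E$. Apply Lemma 1.

(*a* ⟹ *b*) Fix $\mu$, $0<\epsilon<1$ and $\eta>0$, and take a split of $\mu$ with value above $w(\mu)-\eta$. By the concavity of $w$,

$$\sum_s\lambda_sv(\nu_s)\le w(\mu)-\sum_s\lambda_su(\nu_s)<\eta.\tag{2}$$

By Lemma 2, the posteriors outside $N_\epsilon$ have total weight less than $\eta/c_\epsilon$. Split each of them further into points of $E$. This lowers the value by at most $2\sup|u|\cdot\eta/c_\epsilon$. Letting $\eta\to0$ gives $w^\epsilon_{\mathcal K}=w$. Hence $w_{\mathcal K}=w$, and $u-w_{\mathcal K}=-v$ is convex.

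If $u$ is upper semicontinuous, (F1) provides a split for which the middle expression in (2) is zero. Its posteriors are zeros of $v$, so they lie in $N_0$. Thus $w^0_{\mathcal K}=w$. ■

## 5.1 Two states

For $n=2$ there are only two complexes. If $\Omega\in\mathcal K$, then $u$ is concave. Otherwise, $N_\epsilon$ consists of two short intervals. Then $w_{\mathcal K}$ coincides in $\Delta(\Omega)\setminus E$ with the linear function whose value at $\delta_j$ is $\max\{u(\delta_j),\limsup_{\mu\to\delta_j}u(\mu)\}$, and condition *b* says exactly that $u$ is convex in $\Delta(\Omega)\setminus E$. The two alternatives in Milchtaich's theorem thus correspond to the two complexes.

## 5.2 A recipe

With more states, every complex is possible. For a complex $\mathcal L$, write $|\mathcal L|=\bigcup_{S\in\mathcal L}\Delta(S)$.

**Proposition 1** The continuous no-gain utility functions are exactly the functions $u=G-h$ obtained as follows.

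I. Choose a complex $\mathcal L$ and a continuous function $g$ on $|\mathcal L|$ that is concave on $\Delta(S)$ for each $S\in\mathcal L$. Let $G(\mu)$ be the supremum of $\sum_s\lambda_sg(\nu_s)$ over the splits of $\mu$ with posteriors in $|\mathcal L|$.

II. Choose a continuous concave function $h$ on $\Delta(\Omega)$ whose zero set is $|\mathcal L|$.

For such a function, $w=G$, $v=h$ and $\mathcal K=\mathcal L$. A function $h$ as in II exists for every complex.

*Proof.* If $u$ is continuous and no-gain, take $\mathcal L=\mathcal K$, $g=u|_{N_0}$ and $h=v$. These are admissible by (F1) and Lemma 2, and $G=w$ by Theorem 1.

Conversely, $G$ is the concave envelope of the upper semicontinuous function that equals $g$ on $|\mathcal L|$ and $\min g$ elsewhere, so it is continuous. Because splits stay in faces, $G=g=u$ on $|\mathcal L|$. Hence $G\le w$, and Lemma 1 gives $w=G$ and $v=h$. It follows that $\mathcal K=\mathcal L$. Finally, $h(\mu)=\min_{S\in\mathcal L}(1-\mu(S))$ satisfies II. ■

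# 6 Tangents

A weak smoothness assumption eliminates most complexes. The function $u$ is *differentiable* at $p\in\Delta(\Omega)$ if there is a linear function $\ell_p$, the *tangent*, such that $\ell_p(p)=u(p)$ and

$$u(\mu)=\ell_p(\mu)+o(\|\mu-p\|)\quad\text{as }\mu\to p\text{ in }\Delta(\Omega).$$

Call $u$ *regular* if it is differentiable at each of the $n$ points of $E$, and write $\ell_j$ for the tangent at $\delta_j$.

Regularity allows kinks and jumps everywhere else. For example, suppose that the IB's payoff depends on the state and on the action of a third party who shares the posterior. If that party has finitely many actions and a unique best action in each state, then $u$ is linear near each $\delta_j$ and hence regular. The utility functions in Examples 1 and 2 of Milchtaich (2026) are also regular.

For the rest of this section, $u$ is regular and no-gain. By (F2), the restrictions of $w$ and $v$ to the interior of $\Delta(\Omega)$ have continuous concave extensions $\bar w$ and $\bar v$. Concavity along segments into the interior gives $\bar w\ge w$ and $\bar v\ge v$. The continuous function $\bar u=\bar w-\bar v$ agrees with $u$ in the interior. Therefore, wherever $u$ is differentiable, so is $\bar u$, with the same tangent. If $u$ is continuous, the bars can be ignored.

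Call a posterior $\nu$ an *anchor* if its support belongs to $\mathcal K$ and

$$\bar w(\nu)\le\ell_j(\nu)\quad\text{for every }j\text{ with }\nu(j)>0.$$

**Lemma 3** Every $\mu$ has a split into anchors with $\bar w(\mu)=\sum_s\lambda_s\bar w(\nu_s)$.

For continuous $u$, any optimal split will do: its posteriors lie in faces on which $w=u$, and a concave function lies below its tangents. The general case is proved in Appendix A.

The lemma has two consequences. First, a linear upper bound on $\bar w$ that holds at the anchors in a face holds on the whole face. Second, each $\delta_j$ is an anchor, since it has only the trivial split. Thus $\bar w(\delta_j)\le\ell_j(\delta_j)=\bar u(\delta_j)$, which gives

$$\bar v(\delta_j)=0,\qquad\bar w(\delta_j)=u(\delta_j).\tag{3}$$

**Lemma 4** Suppose that $u$ is differentiable at $p\in\Delta(T)$ and $\bar v(p)=0$. For every linear function $b$ with $b(p)=0$,

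$$\bar v\le b\ \text{ on }\Delta(T)\iff\bar w\le\ell_p+b\ \text{ on }\Delta(T).$$

*Proof.* Let $f$ be concave with $f(p)=0$. For $\mu\in\Delta(T)$, the quotient $f((1-t)p+t\mu)/t$ is nonincreasing in $t\in(0,1]$. So $f\le0$ on $\Delta(T)$ if and only if its limit as $t\downarrow0$ is nonpositive for every $\mu\in\Delta(T)$. The functions $\bar v-b$ and $\bar w-\ell_p-b$ are concave and vanish at $p$. They give the same limits, because their difference $\bar u-\ell_p$ is $o(t)$ along these segments. ■

The next lemma is the heart of the paper. Its proof passes a bound on $\bar v$ through the tangents at two linked states and recovers a strictly better bound.

**Lemma 5** Suppose that $\bar v=0$ on $\Delta(S)$, and that $j\in S$ and $k\notin S$ satisfy $\{j,k\}\in\mathcal K$. Then $\bar v=0$ on $\Delta(S\cup\{k\})$.

*Proof.* All functions are considered on $\Delta(T)$, where $T=S\cup\{k\}$. Define the linear functions

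$$r(\mu)=\sum_{i\in S\setminus\{j\}}\mu(i),\qquad d(\mu)=\sum_{i\in S\setminus\{j\}}\mu(i)\big(\ell_k(\delta_i)-\ell_j(\delta_i)\big).$$

Both vanish at $\delta_j$ and $\delta_k$. Fix $D>0$ with $|d|\le Dr$.

As $u$ is concave on the edge $\Delta(\{j,k\})$, we have $\ell_j(\delta_k)\ge u(\delta_k)=\ell_k(\delta_k)$ and similarly $\ell_k(\delta_j)\ge\ell_j(\delta_j)$. Therefore,

$$\ell_k\le\ell_j+d\ \text{ where }\mu(j)=0,\qquad\ell_j\le\ell_k-d\ \text{ where }\mu(k)=0.\tag{4}$$

We claim that at every anchor $\nu\in\Delta(T)$,

$$\bar w-\ell_j\le\max\{d,0\}\quad\text{and}\quad\bar w-\ell_k\le\max\{-d,0\}.\tag{5}$$

If $\nu(k)=0$, then $\nu\in\Delta(S)$. Lemma 4, applied on $\Delta(S)$ with $b=0$, and (4) give $\bar w\le\ell_j\le\ell_k-d$ at $\nu$, which implies both inequalities. If $\nu(k)>0$, then $\bar w\le\ell_k$ at $\nu$, which implies the second inequality. For the first, either $\nu(j)>0$ and $\bar w\le\ell_j$ at $\nu$, or $\nu(j)=0$ and $\bar w\le\ell_k\le\ell_j+d$ at $\nu$. This proves the claim.

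By (5), $\bar w\le\ell_j+Dr$ at the anchors, and hence on all of $\Delta(T)$. By Lemma 4, $\bar v\le Dr$. There is therefore a smallest number $M\ge0$ with $\bar v\le Mr$. Lemma 4, applied at $\delta_j$ and at $\delta_k$, gives

$$\bar w-\ell_j\le Mr\quad\text{and}\quad\bar w-\ell_k\le Mr.\tag{6}$$

Set $\theta=M/(M+D)$, so that $\theta D=(1-\theta)M$. For either choice of sign,

$$\min\{Mr,\max\{\pm d,0\}\}\le\theta(Dr\pm d).\tag{7}$$

Indeed, where $\pm d\le0$, the left-hand side is zero and the right-hand side is nonnegative. Elsewhere, the right-hand side is the weighted average $(1-\theta)Mr+\theta(\pm d)$ of the two terms in the minimum.

By (5), (6) and (7), the linear bounds

$$\bar w\le\ell_j+\theta(Dr+d)\quad\text{and}\quad\bar w\le\ell_k+\theta(Dr-d)$$

hold at the anchors, and hence on all of $\Delta(T)$. Lemma 4 turns them into $\bar v\le\theta(Dr+d)$ and $\bar v\le\theta(Dr-d)$. Averaging gives

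$$\bar v\le\theta Dr=(1-\theta)Mr.$$

If $M$ were positive, so would $\theta$ be, contradicting the minimality of $M$. Hence $M=0$. ■

# 7 Partitions

Let $\mathcal P$ be a partition of $\Omega$ into *blocks*. The IB's expected utility from being told the block that contains the state is

$$u_{\mathcal P}(\mu)=\sum_{B\in\mathcal P}\mu(B)\,u(\mu_B),$$

where blocks with $\mu(B)=0$ are omitted. If the report is replaced, with vanishing probability, by a block drawn independently according to $\mu$, the corresponding expression is

$$\tilde u_{\mathcal P}(\mu)=\limsup_{\epsilon\downarrow0}\sum_{B\in\mathcal P}\mu(B)\,u\big((1-\epsilon)\mu_B+\epsilon\mu\big).$$

The two coincide for continuous $u$.

**Theorem 2** For any number of states and any regular, upper semicontinuous utility function $u$, the following conditions are equivalent:

*a.* $u$ is no-gain.

*b.* There is a partition $\mathcal P$ such that

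- I. $u$ is concave on $\Delta(B)$ for every $B\in\mathcal P$, and
- II. $u-u_{\mathcal P}$ is convex.

For any regular utility function, upper semicontinuous or not, condition *a* is equivalent to:

*c.* There is a partition $\mathcal P$ such that $\tilde u_{\mathcal P}$ is concave and $u-\tilde u_{\mathcal P}$ is convex.

When *a* holds, the maximal members of $\mathcal K$ form a partition, which can serve as $\mathcal P$. For this partition, $w=\tilde u_{\mathcal P}$, and in the upper semicontinuous case also $w=u_{\mathcal P}$.

*Proof.* (*b* ⟹ *a*, *c* ⟹ *a*) The functions $u_{\mathcal P}$ and $\tilde u_{\mathcal P}$ are at most $w$, as they are values of splits or limits of such values, and they equal $u$ in $E$. Under condition I, each term $\mu(B)u(\mu_B)$ is the positively homogeneous extension of a concave function, so $u_{\mathcal P}$ is concave. Lemma 1 applies in both cases.

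(*a* ⟹ *b*, *c*) Consider the graph on $\Omega$ whose edges are the two-element members of $\mathcal K$, and let $\mathcal P$ be the partition into its connected components. Each block $B$ can be built from a single state by adding one adjacent state at a time. By (3) and Lemma 5,

$$\bar v=0\ \text{ on }\Delta(B),\qquad B\in\mathcal P.\tag{8}$$

Since $0\le v\le\bar v$, every block is in $\mathcal K$. Conversely, any two states in a member of $\mathcal K$ are adjacent, so each member lies in a block. The blocks are thus the maximal members of $\mathcal K$, and condition I holds.

In any split of $\mu$ into posteriors from $N_0$, those in $\Delta(B)$ have total weight $\mu(B)$ and average $\mu_B$. By condition I, merging them does not lower the value, so $w^0_{\mathcal K}=u_{\mathcal P}$. If $u$ is upper semicontinuous, Theorem 1 now gives $w=u_{\mathcal P}$ and condition II.

In the general case, apply the same merging to the split in Lemma 3. Together with the concavity of $\bar w$ and (8), it gives

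$$\bar w(\mu)=\sum_B\mu(B)\,\bar w(\mu_B)=\sum_B\mu(B)\,\bar u(\mu_B).\tag{9}$$

If $\mu$ is interior, the left-hand side is $w(\mu)$. The right-hand side is $\tilde u_{\mathcal P}(\mu)$, because the points $(1-\epsilon)\mu_B+\epsilon\mu$ are interior and $\bar u$ is continuous. For $\mu\in E$, the equality $w(\mu)=\tilde u_{\mathcal P}(\mu)$ is trivial. For any other $\mu$, with support $S$, apply the interior case to the restriction of $u$ to $\Delta(S)$. That restriction is regular and no-gain, and its blocks are the nonempty sets $B\cap S$. Thus $w=\tilde u_{\mathcal P}$ everywhere, which implies *c*. ■

The partition with one block gives the concave utility functions, and the partition into singletons gives the convex ones. With any other partition, the IB wants to know the block and nothing more.

For a fixed partition, conditions I and II are preserved under addition and multiplication by positive constants. The regular, upper semicontinuous no-gain functions therefore form a finite union of convex cones. Checking whether $u$ is one of them requires no concave envelope.

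**Corollary** Let $u$ be regular and upper semicontinuous. Unless a single deterministic signaling scheme is an optimal paid signal at all priors, there is a prior at which free information raises revenue.

## 7.1 Finding the blocks

The partition can be read off the tangents at the extreme points, and it restricts them severely.

**Proposition 2** Let $u$ be regular and no-gain, and let $\mathcal P$ be the partition into the maximal members of $\mathcal K$.

I. States $i$ and $j$ are in the same block if and only if $\ell_j(\delta_i)\ge u(\delta_i)$.

II. If $B\in\mathcal P$ and $i\notin B$, then $\ell_p(\delta_i)$ is the same for all $p\in\Delta(B)$ at which $u$ is differentiable. In particular, $\ell_j(\delta_i)=\ell_k(\delta_i)$ for all $j,k\in B$.

*Proof.* I. Within a block, the inequality follows from concavity. If $i$ and $j$ are in different blocks, then by (3) and (9), $\bar w$ is linear on $\Delta(\{i,j\})$ and equals $u$ at the endpoints. The inequality would then give $\bar w\le\ell_j$ on this edge. By Lemma 4, $\bar v=0$ there, so $\{i,j\}\in\mathcal K$, a contradiction.

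II. Let $p,q\in\Delta(B)$ be points of differentiability, and set $b(\mu)=\mu(i)\big(u(\delta_i)-\ell_p(\delta_i)\big)$. By (8) and Lemma 4, $\bar w\le\ell_p$ on $\Delta(B)$. By (3) and (9), it follows that on $\Delta(B\cup\{i\})$

$$\bar w(\mu)=\mu(i)u(\delta_i)+\mu(B)\bar w(\mu_B)\le\ell_p(\mu)+b(\mu).$$

Lemma 4 at $p$ gives $\bar v\le b$ on this face, and Lemma 4 at $q$ then gives $\bar w\le\ell_q+b$. Evaluating at $\delta_i$ yields $\ell_p(\delta_i)\le\ell_q(\delta_i)$. Interchanging $p$ and $q$ completes the proof. ■

If the tangents $\ell_1,\dots,\ell_n$ satisfy I and II for no partition, then free information pays at some prior, whatever $u$ looks like away from the extreme points.

# 8 Concave or convex utility

The equalities in Proposition 2 are knife-edge conditions. Consequently, the two-state characterization typically remains valid with more states.

**Theorem 3** Suppose that $u$ is regular and satisfies at least one of the following conditions:

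I. $\ell_j(\delta_i)\ne\ell_k(\delta_i)$ for all distinct states $i,j,k$.

II. $u$ is a polynomial of degree at most two.

III. $u$ is invariant under all permutations of the states.

Then free information raises revenue at some prior if and only if $u$ is neither concave nor convex.

*Proof.* A concave or convex $u$ is no-gain, by Lemma 1 with $f=u$ or $f(\mu)=\sum_i\mu(i)u(\delta_i)$, respectively.

Conversely, suppose that $u$ is no-gain and not concave. The partition $\mathcal P$ into the maximal members of $\mathcal K$ then has at least two blocks. It suffices to show that $w$ is linear, for then $u=w-v$ is convex.

Under condition I, Proposition 2 forces all blocks to be singletons. The same is true under III, since either all pairs of states are in $\mathcal K$ or none is. In both cases, the continuity of $u$ at the extreme points gives $w(\mu)=\tilde u_{\mathcal P}(\mu)=\sum_i\mu(i)u(\delta_i)$.

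Under condition II, write $u=Q+L$, with $Q$ a quadratic form and $L$ linear. Since $\nabla Q(p)\cdot p=2Q(p)$,

$$u(p)+\ell_p(\delta_i)=\partial_iQ(p)+L(p)+L(\delta_i),$$

which is linear in $p$. Given a block $B$, choose $i\notin B$. By Proposition 2, $\ell_p(\delta_i)$ is constant on $\Delta(B)$, so $u$ is linear there. Hence $w=u_{\mathcal P}$ is linear. ■

Condition I is generic. For distinct $i,j,k$, the map $u\mapsto\ell_j(\delta_i)-\ell_k(\delta_i)$ is a continuous linear functional on $C^m(\Delta(\Omega))$, for any $m\ge1$. It is nonzero, as it takes the value 1 at $u(\mu)=\mu(i)\mu(j)$. Thus, the characterization in Theorem 3 holds outside a finite union of closed hyperplanes, and in particular on an open and dense set of utility functions.

# Appendix A Anchors

*Proof of Lemma 3.* Let $u^*$ be the smallest upper semicontinuous function that is at least $u$. Since $\bar w$ is continuous and concave and $u\le\bar w$, we have $w\le\operatorname{cav}u^*\le\bar w$. These functions agree in the interior, and $\operatorname{cav}u^*$ is continuous by (F1). Hence $\operatorname{cav}u^*=\bar w$. Again by (F1), every $\mu$ has a split with

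$$\bar w(\mu)=\sum_s\lambda_su^*(\nu_s)\le\sum_s\lambda_s\bar w(\nu_s)\le\bar w(\mu).$$

Equality holds throughout, so $u^*(\nu_s)=\bar w(\nu_s)$ for every $s$. It remains to show that every $\nu$ with $u^*(\nu)=\bar w(\nu)$ is an anchor.

Choose $\nu^m\to\nu$ with $u(\nu^m)\to\bar w(\nu)$. As $u\le w\le\bar w$ and $\bar w$ is continuous, $w(\nu^m)\to\bar w(\nu)$ and $v(\nu^m)\to0$. By Lemma 2, $\nu$ lies in each of the closed sets $N_\epsilon$ with $\epsilon>0$, and hence in $N_0$. Its support therefore belongs to $\mathcal K$.

Now let $\nu(j)>0$ and $0<t<1$, and put $x^m=(1-t)\delta_j+t\nu^m$. Then $\nu^m\ge\nu^m(j)\,x^m$ coordinatewise, so (1) gives $v(x^m)\le v(\nu^m)/\nu^m(j)\to0$. The function $w-\ell_j$ is concave and vanishes at $\delta_j$. Therefore,

$$t\,(w-\ell_j)(\nu^m)\le(w-\ell_j)(x^m)=(u-\ell_j)(x^m)+v(x^m)\le t\,\eta(t)+v(x^m),$$

where $\eta(t)=\sup_\mu|(u-\ell_j)((1-t)\delta_j+t\mu)|/t$. Letting $m\to\infty$ gives $\bar w(\nu)-\ell_j(\nu)\le\eta(t)$. By regularity, $\eta(t)\to0$ as $t\downarrow0$. ■

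# Appendix B The role of the hypotheses

Both examples below use the same computation. For $B\subseteq\Omega$, let

$$t_B=\mu(B),\qquad q_B=\sum_{i,j\in B,\ i<j}\mu(i)\mu(j),\qquad h_B=q_B/t_B,$$

with $h_B=0$ when $t_B=0$. Regard these as functions of $x=(\mu(i))_{i\in B}$ and drop the subscript. Then $h=(t-\|x\|^2/t)/2$, in the Euclidean norm, and $0\le h\le t/2$. For $t>0$ and a direction $z$, put $\tau=\sum_iz_i$ and $y=z-\tau x/t$. The first two derivatives of $h$ in direction $z$ are

$$h'=\frac{\tau h-x\cdot y}{t},\qquad h''=-\frac{\|y\|^2}{t}.\tag{10}$$

In particular, $h$ is concave.

**Example 2** *Every partition occurs, with a cubic utility function.* Given a partition $\mathcal P$, let

$$u=\sum_{B\in\mathcal P}\big[(2-t_B)\,q_B-3t_B(1-t_B)\big].$$

On $\Delta(B)$, $u=q_B=(1-\|\mu\|^2)/2$, which is strictly concave. Hence $u_{\mathcal P}=\sum_Bh_B$ and

$$u_{\mathcal P}-u=\sum_{B\in\mathcal P}\big[(1-t_B)^2h_B+3t_B(1-t_B)\big].$$

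Each term is continuous. By (10) and $\|x\|\le t\le1$, its second derivative for $t>0$ is

$$\begin{aligned}(1-t)^2h''-4(1-t)\tau h'+2\tau^2h-6\tau^2&\le-(1-t)^2\|y\|^2+4(1-t)|\tau|\,\|y\|-5\tau^2\\&=-\big((1-t)\|y\|-2|\tau|\big)^2-\tau^2\le0.\end{aligned}$$

Thus condition *b* of Theorem 2 holds, and $u$ is no-gain. On an edge joining two different blocks, $u$ is strictly convex. So $\mathcal P$ is the partition into the maximal members of $\mathcal K$, and $u$ is neither concave nor convex unless $\mathcal P$ has a single block or consists of singletons. For every $n\ge3$, the conclusion of Theorem 3 therefore does not extend to all smooth functions, or even to degree three.

**Example 3** *Differentiability cannot be dropped at even one extreme point.* Let $n\ge3$ and $B=\{2,\dots,n\}$, and set

$$u=-t_B^2-h_B.$$

This function is continuous, and it is smooth everywhere except at $\delta_1$. Split any $\mu\ne\delta_1$ into the posteriors $(1-t_B)\delta_1+t_B\delta_i$, for $i\in B$, with weights $\mu(i)/t_B$. The value of the split is $-t_B^2$. Lemma 1 with $f=-t_B^2$ shows that $u$ is no-gain, with $w=-t_B^2$ and $v=h_B$.

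The maximal members of $\mathcal K$ are the overlapping pairs $\{1,i\}$, for $i\in B$. Moreover, no partition satisfies condition *b* of Theorem 2. For such a partition, Lemma 1 would give $w=u_{\mathcal P}$, so $w$ would be linear on every edge joining different blocks. As $w$ is strictly concave on each edge $\Delta(\{1,i\})$, there could be only one block. But $u$ is not concave, since $v$ is not identically zero.

# References

Aumann, R. J., and M. Maschler (1995). *Repeated Games with Incomplete Information*. MIT Press.

Drakopoulos, K., and A. Makhdoumi (2023). Providing data samples for free. *Management Science* 69, 3536–3560.

Dworczak, P., and G. Martini (2019). The simple economics of optimal persuasion. *Journal of Political Economy* 127, 1993–2048.

Gale, D., V. Klee and R. T. Rockafellar (1968). Convex functions on convex polytopes. *Proceedings of the American Mathematical Society* 19, 867–873.

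Kamenica, E., and M. Gentzkow (2011). Bayesian persuasion. *American Economic Review* 101, 2590–2615.

Lee (2026). As described in Milchtaich (2026), Section 3.

Milchtaich, I. (2026). Freemium model for information provision. arXiv:2609.01468, version of November 2026.

Rayo, L., and I. Segal (2010). Optimal information disclosure. *Journal of Political Economy* 118, 949–987.

Rockafellar, R. T. (1970). *Convex Analysis*. Princeton University Press.
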